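\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}

\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rep}[1]{\langle #1\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title{A short construction of slowly divergent\\ nonergodic geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Cheung proved that a cyclic cover of the torus along a Diophantine slit
has a set of nonergodic directions of Hausdorff dimension $1/2$ whose
Teichm\"uller geodesics diverge at a sublinear rate. We give a short
proof, based on choosing the partial quotients of the direction one at
a time. It improves the rate from a power of $t$ to $O(\log t)$,
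whatever the Diophantine exponent. The same method recovers Cheung's
examples of arbitrarily slow divergence.
\end{abstract}

\section{Introduction}
Fix $g\geq2$ and write $\tau$ for the Teichm\"uller distance on the
moduli space $\cM_g$. Let $\xi=(\xi_1,\xi_2)$ be a vector such that the
segment $[0,\xi]$ projects to an embedded arc $\gamma$ in
$T=\bbR^2/\bbZ^2$. Gluing $g$ copies of $T$ cyclically along $\gamma$
produces a flat surface $X$ of genus $g$. Contracting a direction
$\theta\in S^1$ gives a Teichm\"uller geodesic $X_t^\theta$ with
$X_0^\theta=X$. We call $\theta$ \textit{nonergodic} if area is not an
ergodic measure for the foliation of $X$ in direction $\theta$; the
foliation is then not uniquely ergodic either. We call $\theta$
\textit{divergent} if $\tau(X,X_t^\theta)\to\infty$, and \textit{slowly
divergent} if in addition $\tau(X,X_t^\theta)=o(t)$. The
\textit{sublinear rate} of such a direction is
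$$r_+(\theta)=\limsup_{t\to\infty}\frac{\log\tau(X,X_t^\theta)}{\log t}.$$

Let $\|x\|$ be the distance from $x$ to $\bbZ$. The vector $\xi$ is
\textit{Diophantine with exponent $d_0$} if, for some $c_0>0$,
\begin{equation}\label{DIO}
  \|m\xi_1+n\xi_2\|>c_0\max(|m|,|n|)^{-d_0}
  \qquad\text{for all }(m,n)\in\bbZ^2\setminus\{0\}.
\end{equation}
Answering a question of McMullen, Cheung \cite[Theorem~1]{Ch04} showed
that under this condition, for each $e_0>\max(d_0,2)$, there is a set
of Hausdorff dimension $1/2$ consisting of slowly divergent nonergodic
directions with $r_+(\theta)\leq1-1/e_0$. We prove his theorem in the
following stronger form.

\begin{Thm}\label{Thm1}
Let $\xi$ be Diophantine with exponent $d_0$. The nonergodic directions
$\theta$ for which $\tau(X,X_t^\theta)=O(\log t)$ as $t\to\infty$ form
a set of Hausdorff dimension $1/2$. They are slowly divergent and have
$r_+(\theta)=0$. In particular, $r_+(\theta)\leq1-1/e_0$ for every
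$e_0>\max(d_0,2)$.
\end{Thm}

The implied constant depends on $\theta$. A remark in \cite{Ch04},
referring to work then in preparation, says that $r_+(\theta)\leq1/2$
forces unique ergodicity. Theorem~\ref{Thm1} shows that this remark is
not correct as stated. There is no conflict with the criterion that
Cheung and Eskin later proved \cite[Theorem~1.1]{CE}. That criterion
assumes that the saddle connections of $X_t^\theta$ have length at
least $ct^{-\eps}$ for a certain small $\eps$.

The argument also gives Cheung's complementary result
\cite[Theorem~2]{Ch04}.

\begin{Thm}\label{Thm2}
Let $\xi\notin\bbQ^2$ and let $R(t)\to\infty$ as $t\to\infty$. Then some
divergent direction $\theta$ satisfies $\tau(X,X_t^\theta)\leq R(t)$ for
all large $t$.
\end{Thm}

The proof in \cite{Ch04}, which develops \cite{Ch03}, builds a tree of
slits. It needs a piecewise linear model of the shortest vector
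function, density estimates for primitive lattice points in strips, and
an induction showing that enough children of a good slit are good. None
of these is used here. To a direction with partial quotients $a_n$ we
attach real numbers $s_n$ satisfying
$$s_{n+1}=a_{n+1}s_n+s_{n-1}.$$
The direction is nonergodic if $\sum\|s_n\|<\infty$, and the $n$th
excursion of its geodesic has height $O(\log(a_{n+1}/\|s_n\|))$. Many
choices of $a_{n+1}$ keep $\|s_{n+1}\|$ comparable to $\|s_n\|$. To make
it smaller, we take $a_{n+1}$ divisible by an integer $M$ for which
$\|Ms_n\|$ is small. The only obstacle is that $\|Ms_n\|$ may be too
small to be of use. In that case we wait, making it double at each
step. Condition (\ref{DIO}) bounds the length of the wait.

The nonergodicity criterion is not new, although we include its proof.
Conditions of this kind, in terms of continued fractions, go back to
Veech \cite{Ve}, and the passage to a limit of partitions is due to
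Masur and Smillie \cite{MS}. The form closest to ours, which allows
twists of any order in a thin cylinder, is in \cite{CE,CHM}. The idea
that large partial quotients produce dimension $1/2$ is Good's
\cite{Go}. Chaika and Trevi\~no \cite{CT} have constructed a genus two
surface with a nonergodic direction that diverges at most
logarithmically. The dimension of the set of nonergodic or non-uniquely
ergodic directions is found for further slits in \cite{CHM,We25}, and
for other surfaces in \cite{WY,We26}. Holding a cross product at one
scale before moving to the next is the method used for arbitrarily slow
divergence in \cite{Ch04,We26}. What we add is the multiplier $M$ and
the waiting rule of \S\ref{S:Main}.

\section{Slit covers and continued fractions}\label{S:Covers}
Let $\pi:X\to T$ be the covering map and $\sigma$ the deck
transformation that takes each copy of $T$ to the next. The map $\pi$
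is branched over the two ends of $\gamma$. A loop in $T$ avoiding these
points has closed lifts exactly when its algebraic intersection number
with $\gamma$ is divisible by $g$. We write $(a,b)\times(c,d)=ad-bc$,
and $\rep{x}$ for the representative of $x$ modulo $1$ in $(-1/2,1/2]$.

\subsection{Saddle connections and Masur's theorems}
The surface $X_t^\theta$ is obtained by composing the flat charts of $X$
with the linear map $G_t$ that multiplies $\theta$ by $e^{-t/2}$ and
$\theta^\perp$ by $e^{t/2}$. This map preserves cross products, and
\begin{equation}\label{E:Gt}
  |G_tv|^2=|v\cdot\theta|^2e^{-t}+|v\times\theta|^2e^{t}.
\end{equation}
A \textit{saddle connection} is a straight segment whose ends, and no
other points, are branch points. On $X$ its holonomy vector lies in
$\bbZ^2\setminus\{0\}$ or in $\pm\xi+\bbZ^2$. Let $\ell(t)$ be the
length of the shortest saddle connection of $X_t^\theta$.

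We quote two general results of Masur. Both hold for every flat surface
defined by a holomorphic quadratic differential.

\begin{Prop}[\cite{Ma92}]\label{P:Ma92}
Every nonergodic direction is divergent. The set of nonergodic
directions has Hausdorff dimension at most $1/2$.
\end{Prop}

\begin{Prop}[\cite{Ma93}]\label{P:Ma93}
There is a constant $C=C(X)$ such that
$\tau(X,X_t^\theta)\leq C\log(1/\delta)$ whenever $0<\delta\leq1/2$ and
$\ell(t)\geq\delta$.
\end{Prop}

\subsection{A summability criterion}
A sequence of positive integers $a_1,a_2,\dots$, which we call
\textit{digits}, determines the number $\alpha=[0;a_1,a_2,\dots]$ and
the direction $\theta$ of the vector $(\alpha,1)$. Define
$v_n=(p_n,q_n)$ by
$$v_{-1}=(1,0),\qquad v_0=(0,1),\qquad v_{n+1}=a_{n+1}v_n+v_{n-1}.$$
For $n\geq0$ we have the standard facts \cite{Kh}
\begin{equation}\label{E:CF}
\begin{gathered}
  |v_{n-1}\times v_n|=1,\qquad 0\leq p_n\leq q_n,\qquad
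  |v_n\times\theta|\leq1/q_{n+1},\\
  q_n\geq2^{(n-1)/2},\qquad q_n\leq q_{n+1}\leq2a_{n+1}q_n.
\end{gathered}
\end{equation}
Put $s_n=(\xi\times v_n)/g$. This number depends only on
$a_1,\dots,a_n$, and
\begin{equation}\label{E:Rec}
  s_{n+1}=a_{n+1}s_n+s_{n-1}.
\end{equation}
The map $u\mapsto(u\times v_{n-1},u\times v_n)$ is a bijection of
$\bbZ^2$. Hence there is a vector $w_n\in\xi+g\bbZ^2$ with
\begin{equation}\label{E:w1}
  w_n\times v_{n-1}=g\rep{s_{n-1}},\qquad w_n\times v_n=g\rep{s_n}.
\end{equation}
Solving these two equations gives
\begin{equation}\label{E:w2}
  w_n=\pm g\bigl(\rep{s_n}v_{n-1}-\rep{s_{n-1}}v_n\bigr).
\end{equation}

\begin{Lem}\label{L:NE}
If $\sum_n\|s_n\|<\infty$, then $\theta$ is nonergodic.
\end{Lem}
\begin{proof}
Let $\gamma_n$ be the projection of the segment $[0,w_n]$ to $T$. The
cycle $\gamma_n-\gamma$ has homology class $w_n-\xi\in g\bbZ^2$. So the
intersection number of $\gamma$ with any loop in $T\setminus\gamma_n$ is
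divisible by $g$, and $\pi$ is a trivial cover over
$T\setminus\gamma_n$. Numbering the sheets gives a locally constant
function
$$f_n:X\setminus\pi^{-1}\gamma_n\to\bbZ/g\bbZ
  \qquad\text{with}\qquad f_n\circ\sigma=f_n+1.$$

Take $n$ large enough that $g\|s_n\|<1$. By (\ref{E:w1}), the map
$T\to\bbR/\bbZ$, $z\mapsto z\times v_n$, sends $\gamma_n$ and
$\gamma_{n+1}$ onto the same arc, of length $g\|s_n\|$. Since $v_n$ is
primitive, the preimage of the complementary arc is a connected
cylinder $U_n$, of area $1-g\|s_n\|$. On $\pi^{-1}U_n$ the difference
$f_{n+1}-f_n$ is locally constant and $\sigma$-invariant, hence
constant. After adding constants to the $f_n$ in turn, we may assume
that $f_{n+1}=f_n$ on $\pi^{-1}U_n$ for all large $n$. By the
Borel--Cantelli lemma, $f=\lim f_n$ exists almost everywhere. As
$f\circ\sigma=f+1$, the set $\{f=0\}$ has $1/g$ of the area of $X$.

Let $\phi_r$ be the unit speed flow on $X$ in direction $\theta$, and fix
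$r\in\bbR$. We have $f_n(\phi_rx)=f_n(x)$ unless the orbit from $x$ to
$\phi_rx$ meets $\pi^{-1}\gamma_n$. The points $x$ for which it does
form a set of area at most $g|r||w_n\times\theta|$. This tends to $0$
by (\ref{E:CF}) and (\ref{E:w2}), so $f\circ\phi_r=f$ almost
everywhere. By Fubini's theorem, the invariant set
$\{x:f(\phi_rx)=0\text{ for almost all }r\}$ agrees with $\{f=0\}$ up to
a null set. Thus $\theta$ is nonergodic.
\end{proof}

\section{The shortest saddle connection}\label{S:Short}
The next lemma is all that we need to bound rates of divergence. Put
$t_n=2\log q_n$.

\begin{Lem}\label{L:Rate}
If $0<\|s_n\|\leq1/(2g)$ and $t_n\leq t\leq t_{n+1}$, then
$$\tau(X,X_t^\theta)\leq C\log\frac{a_{n+1}}{\|s_n\|}.$$
\end{Lem}
\begin{proof}
By (\ref{E:Gt}) and (\ref{E:CF}),
\begin{equation}\label{E:vn}
  |G_tv_n|^2\leq2e^{t_n-t}+e^{t-t_{n+1}},\qquad
  |G_tv_{n+1}|^2\leq8a_{n+1}^2+1.
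\end{equation}
So $|G_tv_n|\leq2$ and $|G_tv_{n+1}|\leq3a_{n+1}$. We now use
$|u\times v|\leq|G_tu||G_tv|$. If $u\in\pm\xi+\bbZ^2$, then
$|u\times v_n|\geq\|gs_n\|=g\|s_n\|$, so $|G_tu|\geq\|s_n\|$. If
$u\in\bbZ^2\setminus\{0\}$, then one of $u\times v_n$ and
$u\times v_{n+1}$ is a nonzero integer, so $|G_tu|\geq1/(3a_{n+1})$.
Since $\|s_n\|\leq1/4$, it follows that $\ell(t)\geq\|s_n\|/a_{n+1}$.
Apply Proposition~\ref{P:Ma93}.
\end{proof}

\section{Counting terms of a progression}\label{S:Count}
The following count will supply the digits. For $0<\eps<1/2$ let
$$J(\eps)=\{x\in\bbR:\eps/3\leq\|x\|\leq\eps\}.$$

\begin{Lem}\label{L:Count}
Let $x,s\in\bbR$ and let $B$ be a positive integer with
$6/B\leq\|s\|\leq\eps$. Then $x+bs\in J(\eps)$ for at least $\eps B/6$
of the integers $1\leq b\leq B$.
\end{Lem}
\begin{proof}
The set $J(\eps)$ is symmetric and $1$-periodic, so we may assume that
$s=\|s\|$. For $m\in\bbZ$, divide $[m-\eps,m+\eps]$ into thirds of
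length $h=2\eps/3$. The two closed outer thirds lie in $J(\eps)$, and
together they contain at least $h/(2s)$ points of $x+s\bbZ$. Indeed, if
$s\leq h$, each contains at least $\lfloor h/s\rfloor\geq h/(2s)$
points. If $s>h$, the whole interval contains at least two points and
its middle third at most one.

The intervals $[m-\eps,m+\eps]$ are disjoint, and at least
$Bs-3\geq Bs/2$ of them lie in $[x+s,x+Bs]$. This gives at least
$Bh/4=\eps B/6$ values of $b$.
\end{proof}

\section{Nonergodic directions with logarithmic growth}\label{S:Main}
Theorem~\ref{Thm1} rests on the following statement about the
recurrence (\ref{E:Rec}).

\begin{Prop}\label{P:Rule}
Let $\xi$ be Diophantine and let $K\geq5$ be an integer. There are
digits $a_1,\dots,a_{12}$, and a rule that specifies for each $n\geq12$
the permitted values of $a_{n+1}$ in terms of $a_1,\dots,a_n$, such
that:
\begin{enumerate}
\item[(a)] at least $n^{K-3}$ values of $a_{n+1}$ are permitted, and
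  none exceeds $n^{K+10}$;
\item[(b)] every sequence obeying the rule has
  $\frac13n^{-2}\leq\|s_n\|\leq n^{-3/2}$ for all large $n$.
\end{enumerate}
\end{Prop}
\begin{proof}
By (\ref{DIO}), every $s_n$ is irrational. Take $a_1=\dots=a_{11}=1$.
The positive multiples of $s_{11}$ are dense modulo $1$, so we can fix
$a_{12}$ with $s_{12}\in J(12^{-2})$. Set $N_{-1}=N_0=12$.

\smallskip\noindent\textit{The rule.}
We proceed in stages $k=0,1,\dots$. Stage $k$ begins at an index
$N=N_k$ with $s_N\in J(\eps)$, where $\eps=N_{k-1}^{-2}$. By Dirichlet's
theorem on simultaneous approximation there is an integer $M$ with
$$1\leq M\leq N^6,\qquad \|Ms_{N-1}\|\leq N^{-3},\qquad
  \|Ms_N\|\leq N^{-3}.$$
Take the least such $M$, and write $y_n=\rep{Ms_n}\neq0$ during this
stage. At each index $n\geq N$ of the stage we shall have
\begin{equation}\label{E:Inv}
  s_n\in J(\eps),\qquad |y_{n-1}|\leq N^{-3},\qquad
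  2^{n-N}|y_N|\leq|y_n|\leq2N^{-3}.
\end{equation}
This holds for $n=N$. Given (\ref{E:Inv}), the permitted values $a$ of
$a_{n+1}$ are as follows.
\begin{enumerate}
\item[(A)] \textit{Wait.} If $|y_n|<n^{-K-3}$, permit every
  $1\leq a\leq n^K$ such that
  $$as_n+s_{n-1}\in J(\eps)\qquad\text{and}\qquad
    |ay_n+y_{n-1}|\geq2|y_n|.$$
  The stage continues.
\item[(B)] \textit{Descend.} If $|y_n|\geq n^{-K-3}$, permit every
  $a=Mb$ with $1\leq b\leq n^{K+4}$ such that
  $$as_n+s_{n-1}\in J(N^{-2}).$$
  The stage ends, and the next one begins at $N_{k+1}=n+1$.
\end{enumerate}
In case (A) we have $|y_n|\leq N^{-3}$ and
$|ay_n+y_{n-1}|\leq2N^{-3}<1/2$. Thus $y_{n+1}=ay_n+y_{n-1}$ by
(\ref{E:Rec}), and (\ref{E:Inv}) holds at $n+1$. In case (B) we have
$s_{n+1}\in J(N_k^{-2})$, as the next stage requires.

\smallskip\noindent\textit{Proof of} (a).
In both cases $a\leq n^{K+10}$. Note that $\eps\geq n^{-2}$, so
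\begin{equation}\label{E:Low}
  \|s_n\|\geq\tfrac13n^{-2}\geq6n^{-K}.
\end{equation}
In case (A), Lemma~\ref{L:Count} with $s=s_n$ and $B=n^K$ gives at least
$n^{K-2}/6\geq2n^{K-3}$ values of $a$ that meet the first condition. The
second condition excludes an open interval of length $4$, hence at most
four integers. At least $n^{K-3}$ values remain.

In case (B) we have $6n^{-K-4}\leq\|Ms_n\|\leq2N^{-3}\leq N^{-2}$. So
Lemma~\ref{L:Count} applies to $J(N^{-2})$ with $s=Ms_n$ and
$B=n^{K+4}$. It gives at least $n^{K+2}/6\geq n^{K-3}$ values of $b$.

\smallskip\noindent\textit{Proof of} (b).
The lower bound is (\ref{E:Low}). By (a) and (\ref{E:CF}),
\begin{equation}\label{E:q}
  q_n\leq q_{12}\,2^n\,n^{(K+10)n}\qquad(n\geq12).
\end{equation}
At the start of a stage, (\ref{DIO}) gives
$$g|y_N|\geq\|gMs_N\|=\|\xi\times Mv_N\|>c_0(N^6q_N)^{-d_0}.$$
Hence $\log(1/|y_N|)=O(N\log N)$, with a constant independent of the
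stage. By (\ref{E:Inv}), each index $n$ of the stage has
$2^{n-N}\leq1/|y_N|$. So every stage ends, and
$N_{k+1}=O(N_k\log N_k)$. Using this twice, we get
$N_{k+1}\leq N_{k-1}^{4/3}$ for large $k$. For such $k$ and
$N_k\leq n<N_{k+1}$, we conclude that
$\|s_n\|\leq N_{k-1}^{-2}\leq n^{-3/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm1}]
Let $E_K$ be the compact set of numbers $\alpha$ whose digits obey the
rule of Proposition~\ref{P:Rule}. For $\alpha\in E_K$, the direction
$\theta$ is nonergodic by (b) and Lemma~\ref{L:NE}. If $t$ is large and
$t_n\leq t\leq t_{n+1}$, then Lemma~\ref{L:Rate} gives
$$\tau(X,X_t^\theta)\leq C\log(3n^{K+12})=O(\log t),$$
because $t\geq t_n\geq(n-1)\log2$.

To estimate the dimension, choose each digit uniformly at random among
its permitted values. This defines a probability measure $\mu$ on $E_K$.
Each permitted string $a_1,\dots,a_n$ determines an \textit{interval of
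rank $n$}, spanned by the numbers whose expansion begins with that
string. These intervals have disjoint interiors. By (a), each has
measure at most $(11!/(n-1)!)^{K-3}$. By (\ref{E:q}), for large $n$ each
has length
$$\frac1{q_n(q_n+q_{n-1})}\geq\frac1{2q_n^2}>\delta_n,
  \qquad\text{where }\delta_n=n^{-(2K+21)n}.$$
An interval $I$ with $\delta_{n+1}<|I|\leq\delta_n$ therefore meets at
most two intervals of rank $n$. For large $n$, Stirling's formula gives
$$\mu(I)\leq2\left(\frac{11!}{(n-1)!}\right)^{K-3}
  \leq(n+1)^{-(K-4)(n+1)}\leq|I|^{(K-4)/(2K+21)}.$$
By the mass distribution principle \cite[Chapter~4]{Fa}, $E_K$ has
Hausdorff dimension at least $(K-4)/(2K+21)$.

The map $\alpha\mapsto\theta$ is bi-Lipschitz on $[0,1]$. Letting
$K\to\infty$, we see that the set in the theorem has dimension at least
$1/2$. By Proposition~\ref{P:Ma92} its dimension is exactly $1/2$ and
its elements are divergent. The bound $O(\log t)$ then makes them
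slowly divergent, with $r_+(\theta)=0$.
\end{proof}

\section{Divergence at a prescribed rate}\label{S:Slow}
For Theorem~\ref{Thm2} we need a test for divergence that does not rely
on nonergodicity.

\begin{Lem}\label{L:Div}
If $\|s_n\|\to0$, then $\theta$ is divergent.
\end{Lem}
\begin{proof}
The segments $[0,v_n]$ and $[0,w_n]$ project to paths in $T$ that lift
to chains of saddle connections. So $\ell(t)\leq|G_tv_n|$ and
$\ell(t)\leq|G_tw_n|$. By (\ref{E:vn}), both $G_{t_n}v_{n-1}$ and
$G_{t_n}v_n$ have length at most $2$. Hence $\ell(t_n)\to0$ by
(\ref{E:w2}). If $t\in[t_n,t_{n+1}]$ is at distance $D$ from the nearer
endpoint $t_j$, then $\ell(t)\leq e^{D/2}\ell(t_j)$, while
(\ref{E:vn}) gives $\ell(t)\leq2e^{-D/2}$. Thus
$\ell(t)^2\leq2\ell(t_j)$, and $\ell(t)\to0$.

A shortest saddle connection and its image under $\sigma$ have the same
ends, where they meet at angles of at least $2\pi$. They form a closed
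geodesic, hence an essential curve, of length $2\ell(t)$. Over a
compact subset of $\cM_g$, the flat lengths of essential curves on
surfaces of area $g$ are bounded below. So $X_t^\theta$ eventually
leaves every compact set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm2}]
Since $\xi\notin\bbQ^2$, two consecutive $s_n$ are never both rational.
We can therefore choose the first one or two digits so that the last
term obtained lies in $J(1/(2g))$. We continue in stages
$k=2g,2g+1,\dots$, keeping $s_n\in J(1/k)$ during stage $k$.

Let $B=30k$. When $s_n\in J(1/k)$, Lemma~\ref{L:Count} offers at least
five digits $a_{n+1}\leq B$ with $s_{n+1}\in J(1/k)$. Use such digits up
to an index $N$, to be specified below. By Dirichlet's theorem, choose
$1\leq M\leq16k^2$ such that $y_n=\rep{Ms_n}$ satisfies
$|y_{N-1}|,|y_N|\leq1/(4k)$. As long as $|y_n|<1/(4kB)$, pick one of the
five digits for which $|a_{n+1}y_n+y_{n-1}|\geq2|y_n|$. As in case (A),
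this is possible, and $y_{n+1}=a_{n+1}y_n+y_{n-1}$ has absolute value at
most $1/(2k)$. If $y_N=0$, then $y_{N+1}=y_{N-1}\neq0$. So in all cases
we reach an index $n$ with
$$\frac1{4kB}\leq|y_n|\leq\frac1{2k}\leq\frac1{k+1}.$$
Lemma~\ref{L:Count} now gives a digit $a_{n+1}=Mb$, with $b\leq24kB$,
for which $s_{n+1}\in J(1/(k+1))$. The next stage begins at $n+1$.

The resulting direction is divergent by Lemma~\ref{L:Div}. At every
index $n$ of stage $k$ we have $a_{n+1}/\|s_n\|=O(k^5)$. By
Lemma~\ref{L:Rate}, $\tau(X,X_t^\theta)\leq C'\log k$ for
$t\in[t_n,t_{n+1}]$, where $C'$ depends only on $X$. In stage $k$, take
$N$ so large that $R(t)\geq C'\log(k+1)$ for all $t\geq t_N$. Then
$\tau(X,X_t^\theta)\leq R(t)$ from the second stage on.
\end{proof}

\end{document}
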